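# The fastest finite Markov processes: an exact solution, and the sharp range of optimality of Hamiltonian cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the mean travel time of a Markov process between two independent samples of its invariant law π, with the mean jump rate fixed at 1. Borkar and Miclo proved that Hamiltonian cycles minimize it when π lies in an unspecified neighbourhood of the uniform law. We find the minimum and all minimizers on the complete graph for every π. This determines the exact set of laws for which their conclusion holds on all Hamiltonian graphs. The set contains every π with max π ≤ 2 min π, whatever the number of states. For a fixed graph we give a criterion that is exact on a neighbourhood of this set, and we show that the general decision problem is coNP-hard.

## 1. The problem and previous results

Let $G=(V,E)$ be a strongly connected directed graph without loops, with $N=|V|\ge3$. Let $\pi$ be a positive probability on $V$. Let $\mathcal L(G,\pi)$ be the set of irreducible Markov generators $L$ that jump only along edges of $G$, leave $\pi$ invariant, and satisfy $\sum_{x\ne y}\pi_xL(x,y)=1$. The problem is to minimize Kemeny's constant
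$$F(L)=\sum_{x,y}\pi_x\pi_y\,\mathbb E_x[\tau_y]$$
over $\mathcal L(G,\pi)$, where $\tau_y$ is the hitting time of $y$.

Cycles are simple and directed, and may have length 2. A Hamiltonian cycle $H$ defines the *Hamiltonian generator* $L_H$, with rate $1/(N\pi_x)$ on each edge $(x,y)$ of $H$. For a Hamiltonian graph $G$, consider the property

**(H)** *The minimizers of $F$ on $\mathcal L(G,\pi)$ are exactly the generators $L_H$, where $H$ is a Hamiltonian cycle of $G$.*

Litvak and Ejov [8] proved the optimality of Hamiltonian cycles in discrete time for uniform $\pi$. The main theorem of Borkar and Miclo [2, Theorem 5 of the arXiv version] states that (H) holds for $\pi$ in some neighbourhood of the uniform law. The neighbourhood comes from a compactness argument, with no estimate of its size. They also show that (H) fails for some $\pi$ unless $G$ is a single cycle [2, Theorem 6]. They leave open the description of the transition, beyond which the minimizers "hesitate" between several successors.

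I know of no later improvement of these two theorems. The closest other results concern discrete time.

* Kirkland [7, Theorem 2.2] proved the sharp lower bound $\sum_j(j-1)\pi_j$, with $\pi$ in increasing order, for Kemeny's constant of a stochastic matrix. He also characterized equality. In that problem the jump rate is bounded at each state. Here only its mean is fixed, and the answer is different (see Section 7).
* Kirkland [6] solved the problem on a given graph when $\pi$ is not prescribed.
* With both $G$ and $\pi$ prescribed, the problem is convex over reversible chains [3, 10]. It is not convex in general, and has then been treated numerically [4].

## 2. New results

Sums over $\{x,y\}$ run over unordered pairs of distinct states. Put
$$W(S)=\sum_{\{x,y\}\subset S}\pi_x\pi_y\qquad(S\subset V).$$
An *arc* of a Hamiltonian cycle $H$ is a set of consecutive vertices of $H$. For an arc $S$ with $|S|\ge2$, let $H[S]$ be the cycle that runs through $S$ along $H$ and then returns to its first vertex. In particular $H[V]=H$. We write $\mathbf 1_C$ for the indicator of the edge set of a cycle $C$.

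Label the states so that $\pi_1\ge\dots\ge\pi_N$, and put $W_k=W(\{1,\dots,k\})$ for $0\le k\le N$. Let $\widehat W$ be the least concave majorant of $k\mapsto W_k$. Denote its corners, including the endpoints, by $0=k_0<\dots<k_m=N$, and its slopes by $\beta_1>\dots>\beta_m$. Since $W_N>W_k$ for $k<N$, we have $\beta_m>0$. Since $W_1=0$, we then have $k_1\ge2$. Set
$$S_j=\{1,\dots,k_j\},\qquad Z=\sum_{j=1}^m(k_j-k_{j-1})\sqrt{\beta_j},\qquad \beta_{m+1}=0 .$$

**Theorem 1 (exact solution).** *On the complete graph, for every $\pi$, the minimum of $F$ is $Z^2$. The minimizers are exactly the generators*
$$L(x,y)=\frac1{Z\pi_x}\sum_{j=1}^m\Big(\sqrt{\beta_j}-\sqrt{\beta_{j+1}}\Big)\mathbf 1_{H[S_j]}(x,y)\qquad(x\neq y),$$
*where $H$ is any Hamiltonian cycle of which all the $S_j$ are arcs.*

Call $\pi$ *balanced* if
$$\frac{W(S)}{|S|}\le\frac{W(V)}N \tag{1}$$
for every nonempty $S\subset V$. It suffices to check the sets $\{1,\dots,k\}$. Let $\mathcal B$ be the set of balanced laws.

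**Theorem 2 (sharp form of the Borkar–Miclo theorem).**

(a) *Property (H) holds for every Hamiltonian graph on $V$ if and only if $\pi\in\mathcal B$. If $\pi\notin\mathcal B$, no Hamiltonian generator is a minimizer on the complete graph.*

(b) *If $\max\pi/\min\pi\le 2(N-1)/(N-2)$, then $\pi\in\mathcal B$. This constant is best possible for every $N$.*

(c) *If $\max_x|N\pi_x-1|\le\sqrt2-1$, then $\pi\in\mathcal B$. No larger constant works for all $N$.*

For example, let $\pi=(a,b,c)$ with $a\ge b\ge c$. On the complete graph, (H) holds exactly when $1/c\le 2/a+2/b$. Otherwise the minimum is $\big(\sqrt{2ab}+\sqrt{c(a+b)}\big)^2$.

Now fix a Hamiltonian graph $G$. A *chord* of a Hamiltonian cycle $H$ of $G$ is an edge $e=(z,a)$ of $G$ that is not in $H$. Its arc $S_e$ runs along $H$ from $a$ to $z$, so $2\le|S_e|\le N-1$. The *chord sets* of $G$ are the sets $S_e$, over all choices of $H$ and $e$. Consider the condition

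**(C)** *Inequality (1) holds for every chord set of $G$.*

A family of sets is *laminar* if any two members are nested or disjoint.

**Theorem 3 (the transition on a fixed graph).** *There is an open set $\mathcal U\supset\mathcal B$ of positive laws on $V$ such that the following hold for every Hamiltonian graph $G$ on $V$.*

(a) *If (C) fails, no Hamiltonian generator is a minimizer.*

(b) *For $\pi\in\mathcal U$, (H) is equivalent to (C).*

(c) *If $G$ is complete, or has a Hamiltonian cycle whose chord arcs form a laminar family, then (H) is equivalent to (C) for every $\pi$.*

(d) *Let $S$ be a chord set of size $s$. Let $\pi$ be proportional to $1$ on $S$ and to $\theta\in(0,1]$ off $S$. Then (H) holds if and only if*
$$(N-s-1)\theta^2+2s\theta\ge s-1.$$

The set $\mathcal U$, unlike $\mathcal B$, is not explicit. We also do not give a criterion covering all pairs $(G,\pi)$. The last theorem shows that no such criterion can be checked in polynomial time unless P = NP. The difficulty appears just above the constant of Theorem 2(b).

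**Theorem 4 (hardness).** *Deciding whether (H) holds is coNP-hard. This remains true when a Hamiltonian cycle of $G$ is supplied and $\pi$ takes only two values, with ratio $2(N-1)/(N-3)$.*

## 3. Flows and capacities

A *flow* is a function $Q:E\to[0,\infty)$ such that
$$q_x:=\sum_yQ(x,y)=\sum_yQ(y,x)\qquad\text{for all }x.$$
Its mass is $|Q|=\sum_xq_x$. It is *irreducible* if its support is strongly connected on $V$. The relation $Q(x,y)=\pi_xL(x,y)$ identifies $\mathcal L(G,\pi)$ with the irreducible flows of mass 1.

For an irreducible flow of any mass, consider the process with rates $Q(x,y)/\pi_x$. Its invariant law is $\pi$, and its jump chain has transition probabilities $Q(x,y)/q_x$. An *excursion from $x$* is the part of the jump chain between two consecutive visits to $x$. For $x\ne y$, define the capacity
$$\kappa(x,y)=q_x\,\mathbb P(\text{an excursion from $x$ visits $y$})>0 .$$
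It does not depend on $\pi$, and it is homogeneous of degree one in $Q$. The following facts are classical; see [1, Chapter 2] for (a).

**Lemma 5.**

(a) *$\mathbb E_x[\tau_y]+\mathbb E_y[\tau_x]=1/\kappa(x,y)$. In particular $\kappa$ is symmetric.*

(b) *If $x\in A$ and $y\notin A$, then $\kappa(x,y)\le Q(A,A^c)$, the total flow leaving $A$. In particular $\kappa(x,y)\le\min(q_x,q_y)$.*

(c) *$\kappa(x,y)=q_x$ if and only if every cycle through $x$ in the support of $Q$ contains $y$.*

*Proof.* Start at $x$ and cut the trajectory into i.i.d. commutes $x\to y\to x$, of mean duration $c$. In one commute, the number of sojourns at $x$ is geometric with mean $q_x/\kappa(x,y)$. Each sojourn has mean length $\pi_x/q_x$. So the mean time spent at $x$ during a commute is $\pi_x/\kappa(x,y)$. By the renewal–reward theorem it also equals $\pi_xc$. This proves (a).

Commutes therefore occur at long-run rate $\kappa(x,y)$. Each contains a jump from $A$ to $A^c$, and such jumps occur at rate $Q(A,A^c)$. This proves (b).

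Finally, an excursion from $x$ avoids $y$ with positive probability exactly when some cycle through $x$ in the support avoids $y$. This proves (c). ∎

By Lemma 5(a), our problem is to minimize the scale-invariant functional
$$\Phi_\pi(Q)=|Q|\sum_{\{x,y\}}\frac{\pi_x\pi_y}{\kappa(x,y)}$$
over irreducible flows. By Cramer's rule, $\Phi$ is a smooth function of $(\pi,Q)$ there.

Lemma 5(b) also gives
$$Q(A,A^c)\ge |Q|\,(\min\pi)^2/\Phi_\pi(Q)\qquad(\emptyset\ne A\ne V). \tag{2}$$
So if flows of mass 1 converge while $\Phi$ stays bounded and $\min\pi$ stays away from zero, the limit is irreducible. In particular, minimizers exist.

**Chord decomposition.** Let $H$ be a Hamiltonian cycle of $G$ and let $Q$ be a flow. The only edge of $H[S_e]$ outside $H$ is the chord $e$. Hence $Q-\sum_eQ(e)\mathbf 1_{H[S_e]}$ is a signed flow supported on $H$, and is constant along $H$. Therefore
$$Q=\alpha\mathbf 1_H+\sum_{\text{chords }e}Q(e)\mathbf 1_{H[S_e]}\qquad\text{for some }\alpha\in\mathbb R. \tag{3}$$

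Suppose that the arcs $S_e$ with $Q(e)>0$ form a laminar family. The edge of $H$ leaving a maximal one lies in none of the corresponding cycles $H[S_e]$. So in this case *$\alpha$ is the value of $Q$ on an edge of $H$*. The same is trivially true if the family is empty.

Call a flow *nested* if
$$Q=\sum_{j=1}^ru_j\mathbf 1_{H[A_j]},$$
where all $u_j>0$ and $A_1\subsetneq\dots\subsetneq A_r=V$ are arcs of a Hamiltonian cycle $H$, with $|A_1|\ge2$. With $A_0=\emptyset$, we then have
$$q_x=u_j+\dots+u_r\qquad(x\in A_j\setminus A_{j-1}). \tag{4}$$
Thus $q$ determines the sets $A_j$ and the numbers $u_j$.

**Lemma 6.** *An irreducible flow satisfies $\kappa(x,y)=\min(q_x,q_y)$ for all $x\neq y$ if and only if it is nested.*

*Proof.* Assume the equalities. By Lemma 5(c), a cycle in the support that contains $x$ contains every $y$ with $q_y\ge q_x$. So the vertex set of each such cycle is an upper level set of $q$. In particular, a cycle $H$ through a vertex minimizing $q$ is Hamiltonian.

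Apply (3) to this $H$. If $Q(e)>0$, then $H[S_e]$ lies in the support, so $S_e$ is an upper level set. These arcs therefore form a chain. Moreover $\alpha>0$, because $H$ lies in the support. Hence $Q$ is nested.

Conversely, let $Q$ be nested. Cut $H$ at the edge leaving $A_{r-1}$, or at any edge if $r=1$. This orders $V$ linearly so that the $A_j$ are nested intervals $[a_j,z_j]$. The support of $Q$ consists of the unit forward steps and the back edges $(z_j,a_j)$.

Take a cycle in the support, and let $j$ be the largest index of a back edge that it uses. The cycle travels from $a_j$ to $z_j$ and moves forward only by unit steps, so it visits all of $A_j$. Its leftmost vertex is the head of one of its back edges, and its rightmost vertex is the tail of one. So it stays within $A_j$, and its vertex set is exactly $A_j$.

By (4), if $q_y\ge q_x$, then every $A_j$ containing $x$ contains $y$. Lemma 5(c) now gives $\kappa(x,y)=q_x$. ∎

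In particular $F(L_H)=NW(V)$ for every Hamiltonian cycle $H$, as was computed in [2].

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Put $b_x=\beta_j$ for $x\in S_j\setminus S_{j-1}$, and write $b(S)=\sum_{x\in S}b_x$. This vector is Fujishige's lexicographically optimal base [5] for the supermodular function $W$. We prove directly the one property we need:
$$W(S)\le b(S)\ \text{ for all }S\subset V,\quad\text{with equality for }S=S_0,\dots,S_m. \tag{5}$$

The equalities hold because $\widehat W(k_j)=W_{k_j}$. For a general $S$, let $T_j=S\cap(S_j\setminus S_{j-1})$. Classify the pairs in $S$ by the largest $j$ for which they meet $T_j$. The pairs of class $j$ lie in $S_{j-1}\cup T_j$ but not in $S_{j-1}$. Every set $A$ satisfies $W(A)\le W_{|A|}\le\widehat W(|A|)$. So the pairs of class $j$ have total weight at most
$$W(S_{j-1}\cup T_j)-W(S_{j-1})\le\widehat W(k_{j-1}+|T_j|)-\widehat W(k_{j-1})=\beta_j|T_j| .$$
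Summing over $j$ proves (5).

Let $Q$ be an irreducible flow of mass 1, and put $R_t=\{x:1/q_x\le t\}$. We use in turn Lemma 5(b), then (5), then the Cauchy–Schwarz inequality with $\sum_xq_x=1$:
$$
\begin{aligned}
\Phi_\pi(Q)&\ge\sum_{\{x,y\}}\pi_x\pi_y\max\Big(\frac1{q_x},\frac1{q_y}\Big)=\int_0^\infty\big(W(V)-W(R_t)\big)\,dt\\
&\ge\int_0^\infty\big(b(V)-b(R_t)\big)\,dt=\sum_x\frac{b_x}{q_x}\\
&\ge\Big(\sum_x\sqrt{b_x}\Big)^2=Z^2 .
\end{aligned}
$$

By Lemma 6, the first inequality is an equality exactly when $Q$ is nested. The third is an equality exactly when $q_x=\sqrt{b_x}/Z$ for all $x$. In that case every $R_t$ is one of $S_0,\dots,S_m$, so the second is an equality too.

Thus $\Phi_\pi(Q)=Z^2$ if and only if $Q$ is nested and $q=\sqrt b/Z$. By (4), this means
$$r=m,\qquad A_j=S_j,\qquad u_j=\big(\sqrt{\beta_j}-\sqrt{\beta_{j+1}}\big)/Z.$$
Such flows exist on the complete graph: take $H=(1,2,\dots,N)$. ∎

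**Proof of Theorem 2.** (a) The law $\pi$ is balanced exactly when $W_k\le kW_N/N$ for all $k$, that is, when $m=1$. In that case Theorem 1 says that the minimizers on the complete graph are the Hamiltonian generators. Property (H) follows for every Hamiltonian subgraph. If $m\ge2$, none of the minimizers in Theorem 1 is Hamiltonian.

(b) Let $1\le k\le N-1$ and $p=\pi_1+\dots+\pi_k$. We have $W_k\le\frac12(k-1)p\pi_1$ and $W_N-W_k\ge(N-k)p\pi_N$. Hence
$$\frac{W_k}k\le\frac{N-2}{2(N-1)}\,p\pi_1\le p\pi_N\le\frac{W_N-W_k}{N-k},$$
where the middle inequality is the hypothesis. The inequality between the two extreme terms is equivalent to $W_k/k\le W_N/N$.

If $\pi_1=\dots=\pi_{N-1}$ and $k=N-1$, the first and last inequalities are equalities. Any larger ratio therefore violates (1).

(c) Let $\varepsilon=\sqrt2-1$ and $\sigma=k/N$, and keep $p$ as above. The hypothesis gives
$$p\le\sigma+\varepsilon\min(\sigma,1-\sigma).$$
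The right side is the piecewise linear interpolation of $\sqrt\sigma$ at $0,\frac12,1$. By concavity, $p^2\le k/N$. Since $\pi$ is in decreasing order,
$$\frac{2W_k}k=\frac{p^2}k-\frac1k\sum_{x\le k}\pi_x^2\le\frac1N-\frac1N\sum_{x\le N}\pi_x^2=\frac{2W_N}N .$$

For sharpness, fix $\varepsilon\in(\sqrt2-1,1)$ and let $N$ be even. Take $N\pi_x=1+\varepsilon$ on half of the states and $N\pi_x=1-\varepsilon$ on the rest. As $N\to\infty$, we have $2W_{N/2}\to(1+\varepsilon)^2/4>1/2$, while $W_N\to1/2$. So (1) fails for large $N$. ∎

## 5. Proof of Theorem 3

Put
$$\rho=\frac{W(V)}N,\qquad \Gamma(Q)=\sum_{\{x,y\}}\pi_x\pi_y\,\kappa(x,y).$$

**Lemma 7.** *If an irreducible flow satisfies $\Gamma(Q)\le\rho|Q|$, then $\Phi_\pi(Q)\ge NW(V)$. Equality forces $Q$ to be a multiple of $\mathbf 1_H$ for a Hamiltonian cycle $H$.*

*Proof.* By Cauchy–Schwarz,
$$\Phi_\pi(Q)\ge|Q|\,W(V)^2/\Gamma(Q)\ge NW(V).$$
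Equality forces $\kappa$ to be constant and $\Gamma(Q)=\rho|Q|$, so $\kappa\equiv|Q|/N$. The numbers $q_x$ are then at least $|Q|/N$ and sum to $|Q|$, so they all equal $|Q|/N$. By Lemma 6 and (4), $Q$ is nested with $r=1$. ∎

**Lemma 8.** *Let $Q=\sum_{S\in\mathcal F}u_S\mathbf 1_{H[S]}$ be irreducible, where all $u_S\ge0$ and $\mathcal F$ is a laminar family of arcs of $H$, possibly including $V$. If every $S\in\mathcal F$ satisfies (1), then $\Gamma(Q)\le\rho|Q|$.*

*Proof.* Given $x\ne y$, let $A$ be the largest member of $\mathcal F\cup\{\{x\}\}$ that contains $x$ but not $y$. For $S\in\mathcal F$, the cycle $H[S]$ has exactly one edge leaving $A$ if $S\supsetneq A$, and none otherwise. By laminarity and maximality, $S\supsetneq A$ holds exactly when $x,y\in S$. Lemma 5(b) gives $\kappa(x,y)\le\sum_{S\ni x,y}u_S$. Therefore
$$\Gamma(Q)\le\sum_Su_SW(S)\le\rho\sum_Su_S|S|=\rho|Q| .\qquad∎$$

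**Part (a).** Let $e$ be a chord of $H$ and let $S=S_e$. For $u\ge0$, Lemma 6 gives
$$\Phi_\pi\big(\mathbf 1_H+u\mathbf 1_{H[S]}\big)=(N+u|S|)\Big(W(V)-W(S)+\frac{W(S)}{1+u}\Big).$$
The derivative at $u=0$ is
$$|S|\,W(V)-N\,W(S). \tag{6}$$
If $S$ violates (1), this is negative. The minimum is then below $NW(V)$, the common value of all Hamiltonian generators.

**Part (b).** We claim that each $\pi^0\in\mathcal B$ has a neighbourhood in which every minimizer, on every Hamiltonian graph, is nested. We then take $\mathcal U$ to be the union of these open neighbourhoods.

Suppose the claim fails. There are finitely many graphs on $V$, so we can find a Hamiltonian graph $G$, laws $\pi^n\to\pi^0$, and non-nested minimizers $Q^n$ of mass 1 for $(G,\pi^n)$. Passing to a subsequence, assume $Q^n\to Q$.

We have $\Phi_{\pi^n}(Q^n)\le NW_{\pi^n}(V)$, where the subscript indicates the law used in $W$. By (2), $Q$ is irreducible. By continuity, $\Phi_{\pi^0}(Q)\le NW_{\pi^0}(V)$. Theorem 2(a) gives $Q=\mathbf 1_H/N$ for a Hamiltonian cycle $H$ of $G$.

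For nonnegative vectors $u$ indexed by the chords of $H$, define the smooth function
$$f(\pi,u)=\Phi_\pi\Big(\mathbf 1_H+\sum_eu_e\mathbf 1_{H[S_e]}\Big).$$
In the decomposition (3) of $Q^n$, the coefficient $\alpha_n$ tends to $1/N$. So for large $n$ the vector $u^n=(Q^n(e)/\alpha_n)_e$ is nonnegative and minimizes $f(\pi^n,\cdot)$. Also $u^n\to0$.

Suppose $u_e^n>0$ for infinitely many $n$. Then $\partial_{u_e}f(\pi^n,u^n)=0$ for those $n$, so $\partial_{u_e}f(\pi^0,0)=0$. By (6), the set $S_e$ is *tight*: it gives equality in (1) for $\pi^0$.

Tight sets form a chain. Indeed, suppose $S$ and $T$ are tight and incomparable. With all quantities computed for $\pi^0$,
$$
\begin{aligned}
W(S\cup T)+W(S\cap T)&=W(S)+W(T)+\pi^0(S\setminus T)\,\pi^0(T\setminus S)\\
&>\rho\,(|S\cup T|+|S\cap T|).
\end{aligned}
$$
This is impossible because $\pi^0$ is balanced. Hence $Q^n$ is nested for large $n$, a contradiction. The claim is proved.

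Now let $\pi\in\mathcal U$ satisfy (C). A minimizer is nested, and its arcs other than $V$ are chord sets of $G$. Its value is at most $NW(V)$, so Lemmas 8 and 7 show that it is Hamiltonian. All Hamiltonian generators have the same value, so (H) holds. The converse is part (a).

**Part (c).** In the complete graph every set of size $2,\dots,N-1$ is a chord set, and Theorem 2(a) applies.

In the laminar case, every flow has a decomposition (3) with $\alpha\ge0$. Lemmas 8 and 7 show that (C) implies (H). The converse is again part (a).

**Part (d).** For this law, $k\mapsto W_k$ is convex on $\{0,\dots,s\}$ and on $\{s,\dots,N\}$. So $\pi$ is balanced if and only if $S$ satisfies (1). This inequality is equivalent to $W_s/s\le(W_N-W_s)/(N-s)$, that is,
$$\frac{s-1}2\le s\theta+\frac{N-s-1}2\,\theta^2 .$$
If it holds, apply Theorem 2(a). If it fails, apply part (a). ∎

**Example.** Condition (C) does not imply (H) in general. Let $N\ge9$, and let $G$ consist of $H=(1,\dots,N)$ and the chords $(2,1)$ and $(3,2)$. Its chord sets are $\{1,2\}$ and $\{2,3\}$. Let $\pi$ tend to $(\delta_1+\delta_3)/2$. Then (C) eventually holds, and $F(L_H)\to N/4$.

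The flow $\varepsilon\mathbf 1_H+\mathbf 1_{H[\{1,2\}]}+\mathbf 1_{H[\{2,3\}]}$ has $\kappa(1,3)=(1+\varepsilon)^2/(2+\varepsilon)$. Its value of $\Phi_\pi$ therefore tends to
$$\frac{(4+N\varepsilon)(2+\varepsilon)}{4(1+\varepsilon)^2}.$$
For small $\varepsilon$ this is close to $2<N/4$.

## 6. Proof of Theorem 4

Papadimitriou and Steiglitz [9] proved that the following problem is NP-complete: given an undirected graph together with a Hamiltonian path in it, decide whether it has a Hamiltonian cycle.

Take an instance with vertex set $S$ and $n=|S|\ge3$. Orient each edge both ways to obtain a directed graph $G_0$. Form $G$ by adding a vertex $v$ joined in both directions to every vertex of $S$. Then $N=n+1$, and the given path extends to a Hamiltonian cycle of $G$.

Let $\pi$ be proportional to $1$ on $S$ and to $\theta=(n-2)/(2n)$ at $v$. The ratio of its values is $2(N-1)/(N-3)$. We prove that **(H) holds if and only if $G_0$ is not Hamiltonian**.

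Both (1) and the inequality $\Gamma(Q)\le\rho|Q|$ are homogeneous in $\pi$, so we may check them with the unnormalized weights $1$ and $\theta$. Then
$$W(V)=\binom n2+n\theta=\frac{n^2-2}2,\qquad \rho=\frac{n^2-2}{2(n+1)}<\frac{n-1}2=\frac{W(S)}{|S|}. \tag{7}$$

Suppose $G_0$ has a Hamiltonian cycle. Inserting $v$ into one of its edges shows that $S$ is a chord set of $G$. By (7) and Theorem 3(a), (H) fails.

Suppose now that $G_0$ has no Hamiltonian cycle, and let $Q$ be an irreducible flow on $G$. The number $d(x,y)=q_x-\kappa(x,y)\ge0$ is the long-run rate of excursions from $x$ that avoid $y$. Put
$$D=\sum_{z\in S}\ \sum_{y\in S\setminus\{z\}}d(z,y),\qquad \bar q=\frac1n\sum_{x\in S}q_x,\qquad g=\bar q-q_v .$$

We first show that $D\ge g$. Fix $x\in S$, and follow an excursion from $x$ that avoids $v$ until some vertex $z$ is repeated for the first time. The segment between the two visits to $z$ is a cycle of $G_0$, so it misses some $y\in S$. It is therefore an excursion from $z$ that avoids $y$.

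Different excursions from $x$ occupy disjoint sets of jump times, so they yield different segments. Comparing long-run rates gives
$$D\ge d(x,v)\ge q_x-q_v.$$
Averaging over $x\in S$ gives $D\ge g$.

Write $g_+=\max(g,0)$, so that $D\ge g_+$. Lemma 5(b) gives
$$\sum_{x\in S}\kappa(x,v)\le n\min(\bar q,q_v)=n(\bar q-g_+).$$
Consequently
$$
\begin{aligned}
\Gamma(Q)&=\binom n2\bar q-\frac D2+\theta\sum_{x\in S}\kappa(x,v)\\
&\le W(V)\,\bar q-\Big(\frac12+n\theta\Big)g_+
=W(V)\,\bar q-\frac{n-1}2\,g_+\\
&\le W(V)\,\bar q-\rho g=\rho|Q| .
\end{aligned}
$$
The last line uses (7) and $|Q|=N\bar q-g$. Since $Q$ was arbitrary, Lemma 7 gives (H). ∎

## 7. Discrete time

The abstract of the arXiv version of [2] also asserts a discrete-time analogue: near the uniform law, the fastest chains follow a Hamiltonian cycle, apart from holding steps. This analogue fails on every Hamiltonian graph that has a chord.

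**Proposition 9.** *Let $S$ be a chord set of $G$, and suppose that $\min_S\pi>\min_V\pi$. Consider irreducible stochastic matrices with invariant law $\pi$ that move along edges of $G$ or hold. No such matrix whose moves follow a Hamiltonian cycle minimizes Kemeny's constant.*

The hypothesis is satisfied by laws arbitrarily close to uniform.

*Proof.* A stochastic matrix $K$ has the same mean hitting times as the generator $K-I$. The flows of these generators are exactly the irreducible flows with $q_x\le\pi_x$ for all $x$. By Lemma 5(a), the cost is $\sum_{\{x,y\}}\pi_x\pi_y/\kappa(x,y)$.

Let $c=\min_V\pi$ and $c'=\min_S\pi$. A feasible flow supported on a Hamiltonian cycle costs at least $W(V)/c$. Choose $H$ having a chord with arc $S$. The nested flow $c\mathbf 1_H+(c'-c)\mathbf 1_{H[S]}$ is feasible, and by Lemma 6 it costs
$$\frac{W(S)}{c'}+\frac{W(V)-W(S)}c<\frac{W(V)}c .\qquad∎$$

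In this notation, Kirkland's bound [7] follows from $\kappa(x,y)\le\min(\pi_x,\pi_y)$. His theorem is thus the discrete-time counterpart of Lemma 6 and of the first inequality in the proof of Theorem 1. In continuous time the vector $q$ must also be optimized. On the complete graph the optimal $q$ is exactly constant throughout $\mathcal B$, which is why Hamiltonian cycles remain optimal on so large a set.
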